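\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Int}{int}

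\begin{document}
\title[Hamiltonian equations with large loop-dependent delay]
{Hamiltonian equations with large loop-dependent delay -- the Arnold bounds
for generic and for almost every delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonian delay equations whose delays depend on the loop and preserve
the order of time, with no smallness assumption. Such an equation may have no
contractible 1-periodic solution. We prove that nevertheless, on every closed symplectic
manifold, an open and dense set of these equations has at least as many such solutions as
the sum of the Betti numbers. For one threshold delay or one averaged delay we prove an
almost existence theorem: for every Hamiltonian and almost every value of the threshold,
the Betti number bound holds in the non-degenerate case, and on symplectically
aspherical manifolds the cup-length bound holds in general.
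\end{abstract}

\maketitle

\section{Introduction and main results}

In a delay equation $\dot v(t)=X(v(t),v(t-\tau))$ that comes from a model, the delay $\tau$
is often determined by the solution. A typical law is the threshold condition
$$
\int_{t-\tau}^t V(v(u))\,du \,=\, r ,
$$
in which $\tau$ is the time needed to cover the distance $r$, or to reach the
maturity $r$, at the state-dependent speed $V>0$, see \cite{Sm}.

Albers, Frauenfelder and Schlenk \cite{AFS} call a delay equation \emph{Hamiltonian} if it
describes the critical points of an action functional with a retarded Hamiltonian term.
They proved the non-degenerate Arnold conjecture for such equations on closed symplectically
aspherical manifolds when the delay does not depend on the loop, and they asked whether
Floer theory extends to delays that do.

The difficulty is that varying $\tau$ in $v(t-\tau)$ produces $\dot v(t-\tau)$. The delay
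term then has the same order as the leading term, and unless it is small there is no a priori
bound even for the solutions. We shall see that the Arnold conjecture can indeed fail.
Our main results say that this failure is exceptional, however large the delay term is.

\medskip\noindent
{\bf The equations.}
Let $(M,\omega)$ be a closed connected symplectic manifold, $S^1=\R/\Z$, and $\LL$ the
space of smooth contractible loops in $M$. We use the convention $\omega(X_G,\cdot)=-dG$.

A \emph{delay rule} consists of integers $1\le m\le l$, a compact convex set $O\subset\R^l$
on which the first $m$ coordinates are positive, smooth functions
$\theta_1,\dots,\theta_m\colon S^1\times\R^l\to\R$, and a smooth kernel
$k\colon\R^2\to\R^{l\times l}$ with $k(t+1,u+1)=k(t,u)$. It assigns to each
$\alpha\in C^0(S^1,O)$ the retarded times $\sigma_i(t)=t-\tau_i(t)$ given by
\begin{equation}\label{e:rule}
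\int_{\sigma_i(t)}^t\alpha_i(u)\,du \,=\, \theta_i\bigl(t,K\alpha(t)\bigr),
\qquad K\alpha(t):=\int_{t-1}^t k(t,u)\,\alpha(u)\,du .
\end{equation}
The $\sigma_i$ are of class $C^1$, and $\sigma_i(t+1)=\sigma_i(t)+1$. The rule is
\emph{order preserving} if the derivatives $\dot\sigma_i$ have a positive lower bound
independent of $\alpha$. Threshold delays, delays depending on time averages, and a
smoothed form of Carl Neumann's retardation are order preserving whatever their size,
see Section~\ref{s:ex}.

Choose smooth maps $a\colon S^1\times M\to\Int O$ and $H\colon(S^1\times M)^{m+1}\to\R$.
For $v\in\LL$ write $\mathbf v(t)=(t,v(t))$, let $\sigma_i$ be the retarded times of
$\alpha_v:=a\circ\mathbf v$, and set
\begin{equation}\label{e:A}
\A(v)=\int_\D\bar v^*\omega-\HH(v),\qquad
\HH(v)=\int_0^1H\bigl(\mathbf v(t),\mathbf v(\sigma_1(t)),\dots,\mathbf v(\sigma_m(t))\bigr)\,dt .
\end{equation}
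Here $\bar v$ is a disc bounded by $v$. The differential of $\A$ does not depend on it.
A \emph{solution} is a critical point of $\A$ in $\LL$. It is \emph{non-degenerate} if the
Hessian has trivial kernel. Fix a field $\F$. Let $\SB(M)=\dim H_*(M;\F)$, and let $\cl(M)$
be the largest number of classes of positive degree in $H^*(M;\F)$ with non-zero product.

\begin{Thm}\label{t:generic}
Let $(M,\omega)$ be any closed connected symplectic manifold, and fix any order preserving
delay rule. Then the pairs $(H,a)$ with at least $\SB(M)$ non-degenerate solutions form
an open and dense set in the $C^\infty$-topology.
\end{Thm}

To reach this set it suffices to add to $H$ a small Hamiltonian without delay, and to $a$ a
small function of $t$. For the most common delays one can keep all functions fixed and move
a single number. Take smooth maps $V\colon S^1\times M\to(0,\infty)$,
$b\colon S^1\times M\to\R^{l'}$ and $\theta\colon\R^{l'}\to\R$, and define one delay by
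\begin{equation}\label{e:simple}
\int_{t-\tau(t)}^tV(u,v(u))\,du\,=\,r+\theta\Bigl(\int_0^1b(u,v(u))\,du\Bigr),\qquad r\in\R .
\end{equation}
For $\theta=0$ this is a threshold delay, and for $V=1$ it is an arbitrary smooth function of
finitely many time averages. Denote the functional \eqref{e:A} for this delay by $\A_r$.

\begin{Thm}\label{t:ae}
For all $H,V,b,\theta$ the following holds for Lebesgue almost every $r\in\R$.
\begin{itemize}
\item[(i)] $\A_r$ has a critical point. If all its critical points are non-degenerate, it has
at least $\SB(M)$ of them.
\item[(ii)] If $[\omega]|_{\pi_2(M)}=0$, then $\A_r$ has infinitely many critical points or at
least $\cl(M)+1$ critical values.
\end{itemize}
\end{Thm}

Neither theorem holds for all data.

\begin{Prop}\label{p:none}
On the $2$-torus there are $H,b,\theta$ such that, with $V=1$, the functional $\A_0$ has no
critical point.
\end{Prop}

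So the question of \cite{AFS} has a two-sided answer in this class. There is no Floer complex
that is generated by the solutions whenever these are non-degenerate and that always computes
$H_*(M)$. The lower bounds that such a complex would give are nevertheless true generically.

\medskip\noindent
{\bf The method.}
We first show that the speed of a solution is controlled by the derivative $\lambda$ of $\HH$
with respect to finitely many parameters $r$ of the delay. For \eqref{e:simple} one parameter
suffices, by an energy balance. We then treat $r$ as an unknown and confine it by a convex
penalty. A sum of spectral invariants is monotone in the strength of the penalty, and its total
variation is bounded in terms of $\max|H|$ and $\SB(M)$ alone. Its derivative controls $\lambda$
at $\SB(M)$ different critical points simultaneously. No non-local Cauchy--Riemann equation
is needed. We only use the filtered Floer complex of ordinary Hamiltonians on products of $M$
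with tori.

\medskip\noindent
{\bf Related works.}
The Arnold conjectures for a special class of delays independent of the loop were also proved in
\cite{AFS2}, and a compactness theorem for non-local gradient lines in \cite{AFS1}. The work
closest to ours is Frauenfelder's \cite{Fr1}. He formulated Arnold type questions for
state-dependent delay, and answered them for the first order Taylor approximation of the
functional in a small retardation. He also related loop-dependent retardations, to first
order, to non-local deformations of the symplectic form. Local results on periodic orbits
are in \cite{AS} for constant delay and in \cite{Sie} for state-dependent delay.

Theorem~\ref{t:ae} is modelled on the almost existence theorem of Hofer--Zehnder and Struwe
\cite{HZ,St}, and it uses Struwe's idea of differentiating monotone minimax values. See
\cite{JT} for a version without monotonicity and \cite{AMMP} for its use in a multiplicity
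problem. The family $\A_r$ is not monotone in $r$. We use instead monotonicity in the length of an
interval of parameters. The penalty is in the spirit of Ekeland's principle \cite{Ek}, and the
auxiliary variables in Section~\ref{s:floer} are in that of generating functions \cite{Vi}.
Hamiltonians built from time averages occur in \cite{AFS,Fr2}. The bump function argument for
the cup-length is adapted from \cite{How,BHS}.

\medskip\noindent
{\bf Outlook.}
Neumann's instantaneous rule $\tau(t)=F(v(t))$ is not order preserving on fast loops, and our
theorems do not apply to it. Theorem~\ref{t:generic} applies to each of its approximations
\eqref{e:neumann}. It would be interesting to understand their limit. We also do not know
whether Theorem~\ref{t:ae} holds for several independent delays.

\section{The critical point equation}\label{s:eq}

Choose an embedding $\iota\colon S^1\times M\to\R^d$, put $w_v=\iota\circ\mathbf v$, and extend
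$H$ to a compactly supported function on $(\R^d)^{m+1}$. For loops $w$ in $\R^d$ and $\alpha$ in
$\Int O$ set
$$
h(t)=H\bigl(w(t),w(\sigma_1(t)),\dots,w(\sigma_m(t))\bigr),\qquad \K(w,\alpha)=\int_0^1h\,dt ,
$$
so that $\HH(v)=\K(w_v,\alpha_v)$. Let $h_0(t),\dots,h_m(t)$ be the partial gradients of $H$ at
the same point. Varying \eqref{e:rule} gives
\begin{equation}\label{e:dsigma}
\alpha_i(\sigma_i(t))\,\hat\sigma_i(t)=\int_{\sigma_i(t)}^t\hat\alpha_i\,du
-\la\nabla\theta_i,K\hat\alpha(t)\ra ,
\end{equation}
where $\nabla\theta_i$ is the gradient in $\R^l$. By a change of variables and Fubini's theorem,
$$
d\K(w,\alpha)(\hat w,\hat\alpha)=\int_0^1\bigl(\la P,\hat w\ra+\la E,\hat\alpha\ra\bigr)\,dt ,
$$
where, with $K^*$ the $L^2$-adjoint of $K$ and $\mathbf e_i$ the standard basis of $\R^l$,
\begin{equation}\label{e:PE}
\begin{aligned}
P&=h_0+\sum_{i=1}^mP_i, & P_i&=(h_i/\dot\sigma_i)\circ\sigma_i^{-1},\\
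E&=\sum_{i=1}^m\bigl(L_i\,\mathbf e_i-K^*(\ell_i\nabla\theta_i)\bigr),\quad &
L_i(t)&=\int_t^{\sigma_i^{-1}(t)}\ell_i\,du,\qquad
\ell_i=\frac{\la h_i,\dot w\circ\sigma_i\ra}{\alpha_i\circ\sigma_i}.
\end{aligned}
\end{equation}
Note that
\begin{equation}\label{e:dL}
\dot L_i=\la P_i,\dot w\ra/\alpha_i-\ell_i .
\end{equation}
Evaluating $P$ and $E$ at $(w_v,\alpha_v)$, we find that the solutions are the loops $v\in\LL$ with
\begin{equation}\label{e:DDE}
\dot v(t)=X_{G_t}(v(t)),\qquad G_t(x)=\la P(t),\iota(t,x)\ra+\la E(t),a(t,x)\ra .
\end{equation}

\begin{Lemma}\label{l:reg}
For an order preserving rule, the map $(w,\alpha)\mapsto(P,E)$ has the following properties.
\begin{itemize}
\item[(i)] It is continuous from $W^{1,1}\times C^0$ to $C^0$, and
$$
\|P\|_{C^0}\le C,\qquad \|E\|_{C^1}\le C\|\dot w\|_{C^0},\qquad \|E\|_{C^0}\le C\|\dot w\|_{L^1},
$$
with $C$ depending only on $H$ and the rule. The last two bounds hold for $E$ as a linear
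function of the factor $\dot w$ in $\ell_i$, regarded as an independent variable.
\item[(ii)] For $n\ge1$ it takes $C^n$-bounded sets to $C^n$-bounded sets, and it is of class
$C^1$ from $C^{n+1}$ to $C^n$. On a $C^{n+1}$-bounded set its derivative is uniformly bounded
as an operator $C^n\to C^n$.
\end{itemize}
\end{Lemma}

\begin{proof}
The operators $K$ and $K^*$ are bounded from $C^n$ to $C^{n+1}$ for $n\ge0$, and from $L^1$ to
$C^0$. If $\phi_i$ is a primitive of $\alpha_i$, then
$\sigma_i=\phi_i^{-1}\circ(\phi_i-\theta_i(\cdot,K\alpha))$. So $\dot\sigma_i$ is uniformly
bounded above and below, and $\sigma_i^{\pm1}\in C^1$ depend continuously on $\alpha\in C^0$.
Now (i) follows from \eqref{e:PE} and \eqref{e:dL}.

For (ii) recall that the maps $(f,g)\mapsto f\circ g$ and, for diffeomorphisms $f$,
$(f,g)\mapsto f^{-1}\circ g$ are of class $C^1$ from $C^{n+1}\times C^n$ to $C^n$. Hence, as
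functions of $(w,\alpha)\in C^{n+1}$, the following are of class $C^1$: $\sigma_i^{\pm1}$ with
values in $C^{n+1}$; then $w\circ\sigma_{i'}\circ\sigma_i^{-1}$, $h_i$ and $P_i$ with values in
$C^n$; then $\ell_i$ and $\dot L_i$ with values in $C^{n-1}$; and finally $L_i(0)\in\R$. This
proves the second claim. The bounds are read off from the same formulas. Indeed, a $C^n$-bound
on $(w,\alpha)$ bounds $\sigma_i^{\pm1}$ in $C^{n+1}$, $P_i$ in $C^n$, and $\ell_i,\dot L_i$ in
$C^{n-1}$. By \eqref{e:dsigma}, a $C^n$-bound on $(\hat w,\hat\alpha)$ bounds the variations of
these quantities in the same norms, if $(w,\alpha)$ is bounded in $C^{n+1}$.
\end{proof}

In particular, $C^1$-solutions of \eqref{e:DDE} are smooth. The linearization of \eqref{e:DDE} at
a solution, as an operator $C^2\to C^1$, is $\nabla_t$ plus a compact operator. So it is Fredholm of
index zero, and its kernel consists of smooth vector fields. By the implicit function theorem,
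non-degenerate solutions persist and stay non-degenerate under small changes of $(H,a)$.
This proves the openness in Theorem~\ref{t:generic}.

\section{Examples}\label{s:ex}

\subsection{Threshold delays and averaged delays}\label{ss:simple}
If $k$ is constant and the $\theta_i$ do not depend on $t$, then
$\dot\sigma_i=\alpha_i/\alpha_i\circ\sigma_i$, and the rule is order preserving.
To obtain \eqref{e:simple} take $m=1$, $k=\mathrm{id}$, $a=(V,r,b)$,
$\theta_1(y_1,y_2,y')=y_2+\theta(y')$, and a suitable box $O$. Thus changing $r$ means adding
a multiple of $\mathbf e_2$ to $a$. Here $\nabla\theta_1$ is constant in time and has
vanishing first component, and
\begin{equation}\label{e:Esimple}
E=L_1\mathbf e_1+\lambda\nabla\theta_1,\qquad \lambda=-\int_0^1\ell_1\,dt=\partial_r\HH .
\end{equation}

\subsection{A smoothed Neumann retardation}
For any smooth $F\colon M\to\R$ and any $\eps>0$ let
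\begin{equation}\label{e:neumann}
\sigma(t)=\eps\log\Bigl(\frac1\eps\int_{-\infty}^t e^{(u-F(v(u)))/\eps}\,du\Bigr).
\end{equation}
As $\eps\to0$ this tends to Neumann's retarded time $t-F(v(t))$ on every loop for which the
latter is increasing. It has the form \eqref{e:rule} with $a=(1,e^{-F/\eps})$, the scalar kernel
$k=e^{(u-t)/\eps}/(\eps-\eps e^{-1/\eps})$, and $\theta_1=-\eps\log y_2$ on the relevant range.
Since $(\alpha_1\circ\sigma)\,\dot\sigma=\alpha_1-1+\alpha_2/(K\alpha)_2$, the rule is order
preserving if $O$ is a box in the positive quadrant that is thin in the first direction.

\subsection{An equation without solutions}
We prove Proposition~\ref{p:none}. Let $M=\R^2/2\pi\Z^2$ with $\omega=dp\wedge dq$, let
$\phi(t)=\sqrt2\cos2\pi t$, and set
\begin{align*}
\HH(v)&=\int_0^1\Bigl(\cos p(t)+\phi(t)\sin p(t)+\phi(t)\sin\bigl(q(t)-q(t-\tau)\bigr)\Bigr)dt,\\
\tau&=r+T(v),\qquad T(v)=\int_0^1\!\!\int_0^1\phi(t)\sin\bigl(p(t)-p(u)\bigr)\,du\,dt .
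\end{align*}
By the addition formula, $T$ is a quadratic polynomial in four time averages. Suppose that
$v=(q,p)$, lifted to $\R^2$, is a solution for $r=0$. Varying $q$ gives
$$
\dot p(t)=y(t+\tau)-y(t),\qquad y(t)=\phi(t)\cos\bigl(q(t)-q(t-\tau)\bigr).
$$
Since $\|y\|_{L^2}\le1$ and $|\sin\pi n\tau|\le|n\sin\pi\tau|$, Fourier expansion yields
$\|p-\bar p\|_{L^2}\le|\sin\pi\tau|/\pi$, where $\bar p$ is the mean of $p$. By symmetrization
and the Cauchy--Schwarz inequality,
$$
|\tau|=\frac12\Bigl|\iint\bigl(\phi(t)-\phi(u)\bigr)\sin\bigl(p(t)-p(u)\bigr)\,du\,dt\Bigr|
\le\|p-\bar p\|_{L^2}\le\frac{|\sin\pi\tau|}{\pi}.
$$
Hence $\tau=0$ and $p$ is constant. At such a loop the gradient of $T$ with respect to $p$ is
$\phi$, and $\lambda=\int_0^1\phi\,\dot q\,dt$. Varying $p$ therefore gives
$$
\dot q=-\sin p+(\cos p+\lambda)\,\phi .
$$
Integration gives $\sin p=0$. Integration against $\phi$ gives $\lambda=\cos p+\lambda$, so that
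also $\cos p=0$. This is impossible. \qed

\section{An energy balance and compactness}\label{s:compact}

Let $\Pi_j$ be convolution on $S^1$ with the multiple $\kappa_j$ of $\cos^{2j}(\pi t)$ that has
integral $1$. This kernel is an even non-negative trigonometric polynomial of degree $j$,
decreasing on $[0,\frac12]$. Therefore
$$
\int_{-1/2}^{1/2}|t\,\dot\kappa_j|\,dt\le1,\qquad
\|\Pi_jf-f\|_{C^0}\le\eps_j\|\dot f\|_{C^0},\quad\text{where }\
\eps_j:=\int_{-1/2}^{1/2}|t|\,\kappa_j\,dt\to0 .
$$
Choose $J=J(j)\ge j$ with $\eps_J\|\dot\kappa_j\|_{L^1}\le1$, and set $\Pi_j'=\Pi_J$ and
$\Pi_\infty=\Pi_\infty'=\mathrm{id}$.

Let $R\subset C^\infty(S^1,\R^l)$ be a finite-dimensional subspace with the $L^2$-product. Let
$B\subset R$ be a closed ball about $0$ such that $y+r(t)\in\Int O$ for all $r\in2B$ and all $y$
in the convex hull of the image of $a$. For $j\le\infty$ and $r\in2B$ define
$$
\HH^j(v,r)=\K\bigl(\Pi_jw_v,\ \Pi_j'\alpha_v+r\bigr).
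$$
Thus $\HH^\infty(\cdot,r)$ belongs to the pair $(H,a+r)$. From now on $P$ and $E$ are evaluated
at $(w,\alpha)=(\Pi_jw_v,\Pi_j'\alpha_v+r)$. The critical point equation for $\HH^j(\cdot,r)$ is
$e=0$, where
$$
e:=\dot v-X_{G_t}(v),\qquad G_t=\la\Pi_jP,\iota\ra+\la\Pi_j'E,a\ra .
$$
The gradient $\lambda:=\nabla_r\HH^j(v,r)$ is the orthogonal projection of $E$ to $R$.

\begin{Lemma}\label{l:apriori}
In the following two cases $\|E\|_{C^0}\le C(1+|\lambda|)$, with $C$ independent of $j$, $v$ and
$r\in B$.
\begin{itemize}
\item[(a)] The rule is order preserving, $R$ is the space of trigonometric polynomials up to a
sufficiently large degree, and $\|e\|_{C^0}\le1$.
\item[(b)] The rule is that of \eqref{e:simple}, $R=\R\,\mathbf e_2$, and $\|e\|_{L^1}\le1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By Lemma~\ref{l:reg}(i), $\|\dot E\|_{C^0}\le C\|\dot w_v\|_{C^0}\le C'(1+\|E\|_{C^0})$ with
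$C'$ independent of $R$. Choose the degree $n$ such that $C'\eps_n\le\frac12$. Then
$\|E\|_{C^0}\le\|\Pi_nE\|_{C^0}+\frac12(1+\|E\|_{C^0})$, and $\Pi_nE=\Pi_n\lambda$.

(b) We drop the index $j$ and write $L=L_1$, $\tilde L=\Pi'L$ and $V_v=V\circ\mathbf v$, so that
$\alpha_1=\Pi'V_v$. From \eqref{e:dL} and $\dot\sigma_1=\alpha_1/\alpha_1\circ\sigma_1$, and from
Fubini's theorem, we get
\begin{equation}\label{e:noether}
\alpha_1\dot L=\la P,\dot w\ra-\dot h,\qquad \int_0^1\alpha_1L\,dt=-\theta_1\lambda .
\end{equation}
Moreover $\|\dot L\|_{C^0}\le C\|\dot\kappa_j\|_{L^1}$ for finite $j$, so that
$\|\tilde L-L\|_{C^0}\le C$ by the choice of $J$. The second identity thus provides a time $t_0$
with $|\tilde L(t_0)|\le C(1+|\lambda|)$.

Since $dG_t(X_{G_t})=0$, we have
$$
\la\Pi P,\dot w_v\ra+\la\Pi'E,\dot\alpha_v\ra
=\la\Pi P,\partial_t\iota\ra+\la\Pi'E,\partial_ta\ra+dG_t(e)=:\mathcal R ,
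$$
and $|\mathcal R|\le C(1+|\lambda|+|\tilde L|)(1+|e|)$ by \eqref{e:Esimple}. Together with the
first identity in \eqref{e:noether} this gives the energy balance
\begin{equation}\label{e:energy}
\frac d{dt}\Bigl(V_v\tilde L+h+\lambda\la\nabla\theta_1,\alpha_v\ra\Bigr)
=\mathcal R+\bigl[\la P,\Pi\dot w_v\ra-\la\Pi P,\dot w_v\ra\bigr]
+\bigl[V_v\,\Pi'\dot L-(\Pi'V_v)\dot L\bigr].
\end{equation}
The brackets vanish for $j=\infty$. For finite $j$ their integrals over any arc $I$ are uniformly
bounded. Indeed, for an even kernel $\kappa$,
$$
\int_I\bigl(f\,(\kappa*g)-(\kappa*f)\,g\bigr)dt
=\iint\kappa(t-u)\bigl(1_I(t)-1_I(u)\bigr)f(t)g(u)\,du\,dt ,
$$
and $\int|1_I(t)-1_I(t-s)|\,dt\le2|s|$. For the second bracket this gives the bound
$2\eps_J\|V_v\|_{C^0}\|\dot L\|_{C^0}\le C$. For the first we integrate by parts in $u$ and obtain
the bound $(2\int|s\,\dot\kappa_j|\,ds+2)\|P\|_{C^0}\|w_v\|_{C^0}\le C$.

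Integrating \eqref{e:energy} and using $\min V>0$, we find for $t_0\le t\le t_0+1$ that
$$
|\tilde L(t)|\le C(1+|\lambda|)+C\int_{t_0}^t(1+|e|)\,|\tilde L|\,du .
$$
Gronwall's lemma and \eqref{e:Esimple} finish the proof.
\end{proof}

From now on $R$ is as in (a) or (b). In the next two lemmas we consider $j_\nu\to\infty$ (the
value $\infty$ is allowed), $r_\nu\to r$ in $B$, and loops $v_\nu\in\LL$, with associated
$e_\nu$ and $\lambda_\nu$.

\begin{Lemma}\label{l:compact}
Assume that $\lambda_\nu$ is bounded.
\begin{itemize}
\item[(i)] If $e_\nu=X_{g_\nu}(v_\nu)$ with $g_\nu\to0$ in $C^\infty(S^1\times M)$, then along a
subsequence $v_\nu$ converges in $C^\infty$ to a solution $v$ for $(H,a+r)$, and
$\lambda_\nu\to\lambda(v)$.
\item[(ii)] In case {\rm(b)}, if only $\|e_\nu\|_{L^1}\to0$, the same holds with convergence in
$W^{1,1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:apriori} the vector fields $X_{G_t}$ are uniformly bounded. In (i), $v_\nu$ is
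thus bounded in $C^1$, and by Lemma~\ref{l:reg}(ii) and induction in every $C^n$. The claim
follows from the Arzel\`a--Ascoli theorem.

In (ii), $\dot v_\nu$ is the sum of a bounded term and a term tending to $0$ in $L^1$. So a
subsequence of $v_\nu$ converges uniformly, and then so does $P_\nu$. By Lemma~\ref{l:reg}(i),
$E_\nu$ is the sum of a $C^1$-bounded term and a term tending to $0$ in $C^0$, so it also has a
uniformly convergent subsequence. Hence $\dot v_\nu$ converges in $L^1$ to a continuous limit.
By the continuity in Lemma~\ref{l:reg}(i) the limit loop solves \eqref{e:DDE}, and
$\lambda_\nu\to\lambda(v)$.
\end{proof}

\begin{Lemma}\label{l:unique}
Let $(v_\nu,r_\nu)$ and $(v_\nu',r_\nu')$ be as in Lemma~\ref{l:compact}{\rm(i)}, with the same
$j_\nu$ and $g_\nu$. Assume that both converge in $C^\infty$ to $(v,r)$, where $v$ is
non-degenerate. Then for large $\nu$,
$$
\|v_\nu-v_\nu'\|_{C^2}+|\lambda_\nu-\lambda_\nu'|\le C\,|r_\nu-r_\nu'| .
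$$
\end{Lemma}

\begin{proof}
In a chart along $v$, write the equations as $\mathcal F_\nu=0$ and their limit as
$\mathcal F=0$, with $C^1$-maps from an open subset of $C^2\times R$ to $C^1$. We claim that on
the segment joining the two points, $d\mathcal F_\nu\to d\mathcal F(v,r)$ uniformly in operator
norm. This is clear for the terms in which $(P,E)$ is not differentiated. The remaining term
contains $\Pi S_\nu\Pi$, where $\Pi=(\Pi_{j_\nu},\Pi'_{j_\nu})$ and $S_\nu$ is the derivative of
$(P,E)$. By Lemma~\ref{l:reg}(ii), $S_\nu$ converges as an operator $C^2\to C^1$ and is uniformly
bounded on $C^1$ and on $C^2$. Since $\Pi\to\mathrm{id}$ as an operator $C^2\to C^1$, the difference
$\Pi S_\nu\Pi-S_\nu=(\Pi-\mathrm{id})S_\nu\Pi+S_\nu(\Pi-\mathrm{id})$ tends to $0$. This proves the
claim.

The derivative of $\mathcal F$ in the loop variable is invertible. Integrating $d\mathcal F_\nu$
along the segment therefore bounds $\|v_\nu-v_\nu'\|_{C^2}$. The bound for $\lambda_\nu-\lambda_\nu'$
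follows from the boundedness of $S_\nu$.
\end{proof}

\section{Floer theory for functionals of finite type}\label{s:floer}

We say that $\G\colon\LL\times R\to\R$ has \emph{finite type} if
$$
\G(v,r)=F\Bigl(\int_0^1Y(t,v(t))\,dt,\ r\Bigr)
$$
for a smooth map $Y\colon S^1\times M\to\R^{d'}$ and some $F\in C_c^\infty(\R^{d'}\times R)$.
For finite $j$, $\HH^j$ is a smooth function of $r$ and of finitely many Fourier coefficients of
$w_v$ and $\alpha_v$. So it has finite type once it is multiplied by a cut-off function of $r$.

Fix such a $\G$ with $|\G|\le C_0$, a compact interval $I$, and $\gamma>0$. For $s\in I$ define the
penalty
$$
\psi_s(r)=e^s\bigl(\cosh(\gamma|r|)-1\bigr).
$$
We consider the functionals
\begin{equation}\label{e:B}
\B(v,r)=\vartheta\,\G(v,r)+\psi_s(r)+\la\zeta,r\ra+\int_0^1g(t,v(t))\,dt-\int_\D\bar v^*\omega
\end{equation}
on $\LL\times R$, where $\vartheta\in[0,1]$, $s\in I$, and the \emph{perturbation} $(g,\zeta)$
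satisfies $\int_0^1\max|g_t|\,dt<1$ and $|\zeta|<1$. The sign is opposite to that of $\A$.
Accordingly, the action of an orbit of a Hamiltonian $G$ will be $\int G\,dt-\int\bar v^*\omega$.
The bound in the next proposition is independent of $I$, $\gamma$, $Y$ and of the derivatives
of $F$.

\begin{Prop}\label{p:count}
There are arbitrarily $C^\infty$-small perturbations $(g,\zeta)$ for which there is a function
$\Delta\colon I\to[0,\infty)$ with
$$
\int_I\Delta\,ds\le C_1:=4\SB(M)\,C_0+2
$$
such that, for $\vartheta=1$ and almost every $s\in I$, the functional $\B$ has at least $\SB(M)$
critical points $(v,r)$ with $\psi_s(r)\le\Delta(s)$.
\end{Prop}

\subsection{Three preliminary facts}

\emph{Transversality.} Given finitely many smooth compact paths of functionals \eqref{e:B}, we
can add to all of them one arbitrarily small perturbation such that, for almost every path
parameter, all critical points are non-degenerate. Indeed, the critical points form a compact
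set, since $r$ is bounded and $v$ solves an ODE from a compact family. The Hessians are
Fredholm. Since $\mathbf v$ is an embedding, no non-zero $(\hat v,\hat r)$ is annihilated by the
differentials of all perturbation terms. So a finite-dimensional space of perturbations makes
the equation transverse, and the theorems of Sard and Fubini apply.

\emph{Derivatives.} Suppose that a Lipschitz function on an interval agrees at each point with
one of countably many smooth functions. Then at almost every point it has the same value and
the same derivative as one of them, since almost every point of each coincidence set is an
accumulation point of that set. We will use this for critical values along branches of
non-degenerate critical points $z(u)$ of a path $\B_u$. Their derivative is
$(\partial_u\B_u)(z(u))$.

\emph{A sum of spectral invariants.} Let $\hat M$ be a closed symplectic manifold, $\Gamma\subset\R$
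its countable group of spherical periods, and $\mathbb K$ the Novikov field over $\F$ with
exponents in $\Gamma$ and valuation $\operatorname{val}$. We use the following input from Floer
theory. A non-degenerate Hamiltonian $G$ has a filtered complex over $\mathbb K$, with an orthogonal
basis given by the contractible 1-periodic orbits (with one capping each) and filtered by
their actions. Continuation maps from $G$ to $G'$ raise the filtration by at most
$\int_0^1\max(G'_t-G_t)\,dt$. They canonically identify the homologies with one space $\HF$ of
dimension $\SB(\hat M)$. This is classical in the aspherical case \cite{Fl,Sch}. For general
$\hat M$ see \cite{FO,LT,FOOO} in characteristic zero and \cite{BX} in any characteristic.

\begin{Lemma}\label{l:D}
Let $n=\SB(\hat M)$. There is a function $D\colon C^\infty(S^1\times\hat M)\to\R$, Lipschitz for
the $C^0$-norm, such that for non-degenerate $G$ the number $D(G)$ is congruent modulo $\Gamma$ to
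the sum of the actions of $n$ distinct contractible 1-periodic orbits.
\end{Lemma}

\begin{proof}
For non-degenerate $G$ and $0\ne\x\in\HF$ let $c(\x,G)$ be the infimum of the levels of the cycles
representing $\x$. Fix a generator $\Omega$ of $\bigwedge^n\HF$ and set
$$
D(G)=\inf\Bigl\{\sum_ic(\x_i,G)\ \Big|\ \x_1\wedge\dots\wedge\x_n=\Omega\Bigr\}.
$$
By the singular value decomposition of Usher and Zhang \cite[\S3]{UZ}, the complex has an
orthogonal basis that contains a basis of the boundaries and $n$ cycles representing a basis
$\y_1,\dots,\y_n$ of $\HF$. Thus $c(\y_i,G)$ is the level of the $i$th cycle, and
$c(\sum\mu_i\y_i,G)=\max_i(c(\y_i,G)-\operatorname{val}\mu_i)$. Rescale $\y_1$ so that
$\y_1\wedge\dots\wedge\y_n=\Omega$. A matrix $(\mu_{ii'})$ of determinant $1$ satisfies
$\sum_i\operatorname{val}\mu_{i\pi(i)}\le0$ for some permutation $\pi$. Hence the infimum is
attained at $(\y_i)$. The multiset of levels modulo $\Gamma$ is the same for all orthogonal bases
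\cite[\S5]{UZ}. Comparison with the basis of orbits gives the congruence. Each $c(\x,\cdot)$ is
$1$-Lipschitz, so $D$ is $n$-Lipschitz and extends to all $G$.
\end{proof}

\subsection{Reduction to an ordinary Hamiltonian}\label{ss:red}
Outside some ball in $R$ we have $|\nabla\psi_s|>\max|\nabla F|+1$ for all $s\in I$, so there are
no critical points there. In that region we interpolate radially from $\psi_s$ to $A_0|r|^2$. For
large $A_0$ this keeps the inequality, and hence does not change the critical points. For
$p=(\xi,\eta,r)\in\R^{d'}\times\R^{d'}\times R=:\R^{n_0}$ set
$$
W(t,x,p)=\la\eta,Y(t,x)-\xi\ra+\vartheta F(\xi,r)+\psi_s(r)+\la\zeta,r\ra+g(t,x).
$$
For fixed $(v,r)$, the functional $\int_0^1W(t,v(t),p)\,dt-\int\bar v^*\omega$ has exactly one
critical point in $(\xi,\eta)$. It is non-degenerate and has the value $\B(v,r)$. So the critical
points of this functional correspond bijectively to those of $\B$, with the same values and
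nullities. We have $W=Q_0+W_1$, where $Q_0=-\la\eta,\xi\ra+A_0|r|^2$ is a non-degenerate quadratic
form and
\begin{equation}\label{e:W1}
|\nabla_pW_1|\le C,\qquad \int_0^1\max_x|W_1|\,dt\le C(1+|p|)
\end{equation}
uniformly for all functionals \eqref{e:B}.

Next we transplant $W$ to a torus $T^N$. Let $Q$ be a weighted sum of the cosines of the
coordinates, with $2^N$ distinct critical values. Call a critical point of $Q$ \emph{good} if its
index lies in $[n_0,N-n_0]$, and \emph{bad} otherwise. The number of bad points grows only
polynomially in $N$. Fix a non-degenerate Hamiltonian $f_0$ on $M$, with $n_1$ contractible
1-periodic orbits, and take $N$ so large that
\begin{equation}\label{e:bad}
n_1\cdot\#\{\text{bad points}\}\le2^{N-1}.
\end{equation}
Let $A>0$. Near each good point the Morse lemma gives coordinates $(p,p')$ in which
$AQ=\mathrm{const}+Q_0(p)+Q_0'(p')$, with $Q_0'$ a diagonal form with entries $\pm1$. Near the bad
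points take ordinary Morse coordinates for $AQ$. For large $A$ these disjoint charts contain
arbitrarily large balls.

Let $\chi$ be a cut-off function that equals $1$ on the ball of radius $A_1\ge1$, is supported in
the ball of radius $2A_1$, and has $|\nabla\chi|\le2/A_1$. Define $\hat W$ on $S^1\times M\times T^N$
by adding to $AQ$ the function $\chi W_1$ in each good chart and $\chi f_0$ in each bad chart.
By \eqref{e:W1}, the time averages of the gradients of these terms in the torus directions are
bounded independently of $A_1$. Choose first $A_1$ and then $A$ large. Then the time average of the
gradient of $\hat W$ in the torus directions can vanish only in the interior of $\{\chi=1\}$.

Finally, regard $\hat W$ as a Hamiltonian on $\hat M=M\times T^N\times T^N$, where the two tori
carry conjugate coordinates $(\mathbf p,\varphi)$. Its flow preserves $\mathbf p$ and moves
$\varphi$ with velocity $\pm\partial_{\mathbf p}\hat W$. So a contractible 1-periodic orbit is the
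same as a critical point $(v,\mathbf p)$ of $\int\hat W\,dt-\int\bar v^*\omega$ together with an
arbitrary initial value of $\varphi$. Its action is the critical value.

\subsection{Proof of Proposition~\ref{p:count}}
Let $(\vartheta,s)$ run along the boundary of the rectangle $[0,1]\times I$. Choose $(g,\zeta)$ such
that $\B$ has only non-degenerate critical points at almost every point of this boundary. These
points form an open subset of it.

Let $\hat G$ generate the flow of $\hat W$ followed by the flow of the function $Q(\varphi)$. The
second flow moves $\mathbf p$ by $\mp dQ(\varphi)$. The contractible orbits of $\hat G$ are therefore
those of $\hat W$ whose initial value $\varphi$ is one of the $2^N$ critical points of $Q$. The same
argument for the linearized flow shows that they are non-degenerate if the critical points of $\B$
are. Each critical point of $\B$ gives at most $4^N$ orbits, whose actions differ from its critical
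value by constants. By \eqref{e:bad} there are at most $\frac12\,4^N$ further orbits, and their actions
do not depend on $(\vartheta,s)$.

Now $\SB(\hat M)=4^N\SB(M)$. Set $\bar D=4^{-N}D(\hat G)$, and let $u$ be the parameter on an edge
of the rectangle. By Lemma~\ref{l:D} and the fact on derivatives, for almost every $u$,
\begin{equation}\label{e:weights}
\frac{d\bar D}{du}=\sum_{z\in\operatorname{Crit}\B}\wt(z)\,\partial_u\B(z),\qquad
0\le\wt(z)\le1,\quad \SB(M)-\tfrac12\le\sum_z\wt(z)\le\SB(M).
\end{equation}
Here $4^N\wt(z)$ is the number of selected orbits that come from $z$.

We have $\partial_\vartheta\B=\G$ and $\partial_s\B=\psi_s\ge0$. So $\bar D$ changes by at most
$\SB(M)\,C_0$ along each of the two edges on which $s$ is constant. On the edge $\vartheta=0$ the
critical points satisfy $\nabla\psi_s(r)=-\zeta$, so $\bar D$ changes by at most $1$ if $\zeta$ is
small. On the edge $\vartheta=1$ the function $\Delta:=2\,d\bar D/ds$ is therefore non-negative, with
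integral at most $C_1$. If at most $\SB(M)-1$ critical points had $\psi_s\le\Delta(s)$, the others
would have total weight at least $\frac12$. Then \eqref{e:weights} would give
$d\bar D/ds>\frac12\Delta(s)$, a contradiction. \qed

\subsection{The aspherical case}
Assume that $[\omega]|_{\pi_2(M)}=0$. On a closed manifold with this property there are spectral
invariants $c(\x,G)$, for non-zero homology classes $\x$ and all Hamiltonians $G$, with the following
properties, see \cite{Sch} and \cite[\S12.4]{MS}.
\begin{itemize}
\item[(S1)] $c(\x,G)$ is the action of a contractible 1-periodic orbit.
\item[(S2)] $c(\x,G)-c(\x,G')\le\int_0^1\max(G_t-G_t')\,dt$.
\item[(S3)] If $G$ is autonomous and $C^2$-small, $c(\x,G)$ is the minimax value of $G$ on $\x$.
\item[(S4)] $c(\x\cap\x',G\#G')\le c(\x,G)+c(\x',G')$ if the intersection product is non-zero. Here
$(G\#G')_t=G_t+G_t'\circ(\Phi_G^t)^{-1}$, and $\Phi_G^t$ is the flow of $G$.
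\end{itemize}
Choose non-zero classes $\x_0=[M]$ and $\x_i=\x_{i-1}\cap\x_i'$ for $1\le i\le\cl(M)$, with
$\deg\x_i'<\dim M$.

\begin{Prop}\label{p:LS}
One can assign to the functionals \eqref{e:B} critical values $c_0(\B),\dots,c_{\cl(M)}(\B)$ with the
following properties.
\begin{itemize}
\item[(i)] Let $\B_u$, $u_0\le u\le u_1$, be a smooth path. If $\partial_u\B_u\ge\Lambda$ at all
critical points of $\B_u$ with value $c_i(\B_u)$, then
$c_i(\B_{u_1})-c_i(\B_{u_0})\ge\Lambda(u_1-u_0)$. The same holds with both inequalities reversed.
\item[(ii)] Let $f\colon M\to[0,1]$ be smooth and supported in finitely many disjoint balls. There is
$\eps_0\in(0,1)$, depending only on $f$, with the following property. Given $\delta>0$, let
$\beta\colon S^1\to[0,\infty)$ be smooth, with integral $1$ and support in a sufficiently short
interval $(0,t_1)$. Then
$$
c_i\Bigl(\B+\eps\int_0^1\beta\,f(v)\,dt\Bigr)\le c_{i-1}(\B)+\delta
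$$
for all $i\ge1$, all $0\le\eps\le\eps_0$, and all $\B$ with $(g,\zeta)=0$.
\end{itemize}
\end{Prop}

\begin{proof}
In \S\ref{ss:red} add $\chi W_1$ at only one good point, and nothing at the other critical points.
Subtract a constant from $Q$ so that it vanishes at this point. Since $Q$ is a perfect Morse
function, some class $\y\in H_*(T^N\times T^N)$ has minimax value $0$ for $Q(\mathbf p)$. By the
K\"unneth formula so do the classes $\x_i\otimes\y$. The action spectrum of $AQ$ is $A$ times the set
of critical values of $Q$. So (S1)--(S3) give $c(\x_i\otimes\y,AQ)=0$ for all $A>0$. Set
$$
c_i(\B)=c(\x_i\otimes\y,\hat W).
$$
By (S2) and \eqref{e:W1} these numbers are bounded independently of $A$. The orbits that do not come
from $\B$ have action $AQ(\mathbf p)$, for a critical point with $Q(\mathbf p)\ne0$. So for large $A$
the $c_i(\B)$ are critical values of $\B$.

(i) Add a small perturbation that makes $\B_u$ non-degenerate for almost every $u$. By (S2) and the
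compactness of the critical set, the hypothesis survives up to an arbitrarily small error. Apply
the fact on derivatives to the Lipschitz function $c_i(\B_u)$, integrate, and let the perturbation
tend to zero.

(ii) Choose $\eps_0$ such that for $\eps\le\eps_0$ all 1-periodic orbits of $\eps f$ are constant.
The action spectrum of $\eps\beta f$ on $\hat M$ is then $\eps$ times the nowhere dense set of
critical values of $f$, for every $\beta$ with integral $1$. The class $\x_i'$ has a representative
outside the balls. So (S1)--(S3) give $c(\x_i'\otimes[T^N\times T^N],\eps\beta f)=0$, and (S4) gives
$$
c(\x_i\otimes\y,\hat W\#\eps\beta f)\le c_{i-1}(\B).
$$
As $t_1\to0$, the difference between $\hat W\#\eps\beta f$ and $\hat W+\eps\beta f$ tends to $0$ in
the norm $\int_0^1\max|\cdot|\,dt$, uniformly in $(\vartheta,s,\eps)$. Since
$\hat W+\chi\eps\beta f\le\hat W+\eps\beta f$, the claim follows from (S2).
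\end{proof}

\section{Proof of Theorems~\ref{t:generic} and \ref{t:ae}}

\subsection{Proof of Theorem~\ref{t:generic}}
Openness was shown in Section~\ref{s:eq}. Suppose that all pairs in a non-empty open set
$\mathcal U$ have fewer than $\SB(M)$ non-degenerate solutions. Choose $(H,a)\in\mathcal U$ for which
their number $n$ is maximal. Take $R$ as in Lemma~\ref{l:apriori}(a). Take $B$ so small that for
$r\in B$ the pair $(H,a+r)$ lies in $\mathcal U$ and these $n$ solutions continue to distinct
non-degenerate solutions $v_1(r),\dots,v_n(r)$.

For $r\in B$ there is no further solution $v$. Otherwise add to $H$ an undelayed Hamiltonian
$\eps g$, where $g(t,x)=\frac12\operatorname{dist}(x,v(t))^2$ near the graph of $v$. Then $v$ remains
a solution, and its Hessian is shifted by $-\eps\,\mathrm{id}$. The Hessian is $L^2$-symmetric, so it
has at most countably many eigenvalues. For suitable small $\eps$ we would thus obtain a pair in
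$\mathcal U$ with $n+1$ non-degenerate solutions.

Let $\nu,j\in\N$. Apply Proposition~\ref{p:count} to $\HH^j$, cut off outside $B$, with $\gamma=1$,
$I=[\nu,\nu+1]$, and a perturbation of $C^j$-norm at most $1/j$. The constant $C_1$ depends on neither
$\nu$ nor $j$. We obtain $s\in I$ and $\SB(M)$ distinct critical points $(v,r)$ with
$\psi_s(r)\le C_1$. Hence $|r|^2\le2C_1e^{-\nu}$, so for large $\nu$ we have $r\in\Int B$ and
\begin{equation}\label{e:crit}
e=X_g(v),\qquad \lambda+\nabla\psi_s(r)+\zeta=0 .
\end{equation}
For fixed $\nu$ this bounds $\lambda$ independently of $j$. By Lemma~\ref{l:compact}(i) we can choose
$j=j_\nu\ge\nu$ so large that each of these loops is within $1/\nu$ of one of the $v_i(r)$, in a metric
for the $C^\infty$-topology.

Since $n<\SB(M)$, along a subsequence there are two of these critical points
$(v_\nu,r_\nu)\ne(v_\nu',r_\nu')$ that converge to the same $(v_i(0),0)$. The Hessian of $\psi_s$ is
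at least $e^\nu\,\mathrm{id}$. So \eqref{e:crit} and Lemma~\ref{l:unique} give
$$
e^\nu|r_\nu-r_\nu'|\le|\lambda_\nu-\lambda_\nu'|\le C|r_\nu-r_\nu'| .
$$
For large $\nu$ this forces $r_\nu=r_\nu'$, and then $v_\nu=v_\nu'$ by Lemma~\ref{l:unique}. This
contradiction proves the theorem. \qed

\begin{Rmk}
The argument only changes $H$ by undelayed Hamiltonians and $a$ by functions of $t$. Running it within
the set of such modifications of a given pair proves the statement after Theorem~\ref{t:generic}.
\end{Rmk}

\subsection{Proof of Theorem~\ref{t:ae}}
We use the description of \eqref{e:simple} in \S\ref{ss:simple}, with $R=\R\,\mathbf e_2=\R$. The
interval $B$ can be taken as large as we like. Let $\Sol_r$ be the set of critical points of $\A_r$.
In (i) it suffices to prove the second assertion, since its hypothesis holds if $\Sol_r$ is empty.

Let $Z$ be the set of $r$ for which the assertion under consideration, (i) or (ii), fails. For
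$r\in Z$ the set $\Sol_r$ is finite. So $Z$ is the union of the sets
$$
Z_\mu=\{r\in Z\mid\lambda(v)<\mu\ \text{ for all }v\in\Sol_r\},\qquad\mu\in\N .
$$
By Lemma~\ref{l:compact}(i), the pairs $(v,r)$ with $v\in\Sol_r$ and a given bound on $|r|+|\lambda|$
form a compact set. Hence each of the following conditions defines a $\sigma$-compact set of
parameters $r$: there is a degenerate solution; there is a solution with $\lambda\ge\mu$; there are
at least $n$ solutions; in the aspherical case, there are at least $n$ critical values. So $Z_\mu$ is
a Borel set.

Suppose that $Z_\mu$ has positive measure. After adding a constant to $\theta$ we may assume that $0$
belongs to $Z_\mu$ and is a density point of it. For small $\delta>0$, compactness then shows that
\begin{equation}\label{e:gap}
\lambda(v)\ne\mu\quad\text{ for all $v\in\Sol_r$ with }|r|\le\delta ,
\end{equation}
and the set
$$
U=\{\rho\in(\delta/2,\delta)\mid\rho\in Z_\mu\text{ and }-\rho\in Z_\mu\}
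$$
has positive measure. Let $\G^j$ be $\HH^j-\mu r$, cut off outside $B=[-2\delta,2\delta]$. These
functionals have a common bound $C_0$. For $\delta/2\le\rho\le\delta$ set
$$
\psi^j_\rho(r)=e^{-j\rho}(\cosh jr-1),\qquad \B^j_\rho=\G^j+\psi^j_\rho-\int_\D\bar v^*\omega .
$$
This is \eqref{e:B} with $\gamma=j$ and $s=-j\rho$, and $\partial_\rho\B^j_\rho=-j\psi^j_\rho$. For
large $j$ the penalty confines $r$ to $[-\rho,\rho]$. The next lemma says that critical points at which
$\partial_\rho\B^j_\rho$ stays bounded collect at the right endpoint.

\begin{Lemma}\label{l:end}
Let $j_\nu\to\infty$ and $\rho_\nu\to\rho\in U$, and write $\psi_\nu=\psi^{j_\nu}_{\rho_\nu}$. Let
$(v_\nu,r_\nu)$ be critical points of $\B^{j_\nu}_{\rho_\nu}$ perturbed by $(g_\nu,\zeta_\nu)$, where
$\zeta_\nu\to0$ and $\int_0^1\max|X_{g_\nu}|\,dt\to0$. Assume that $j_\nu\psi_\nu(r_\nu)$ is bounded.
Then along a subsequence
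$$
r_\nu\to\rho,\qquad v_\nu\to v\in\Sol_\rho\ \text{ in }W^{1,1},\qquad
\psi_\nu'(r_\nu)\to\mu-\lambda(v)>0 .
$$
If $g_\nu\to0$ in $C^\infty$, the loops converge in $C^\infty$.
\end{Lemma}

\begin{proof}
The assumption gives $\limsup|r_\nu|\le\rho$. It also bounds $\psi_\nu'(r_\nu)$, because
$|\psi_\nu'|\le j_\nu\psi_\nu+j_\nu e^{-j_\nu\rho_\nu}$. Since
$\lambda_\nu-\mu+\psi_\nu'(r_\nu)+\zeta_\nu=0$, Lemma~\ref{l:compact} gives a limit $v\in\Sol_r$ with
$|r|\le\rho$ and $\psi_\nu'(r_\nu)\to\mu-\lambda(v)$. If $|r|<\rho$, then $\psi_\nu'(r_\nu)\to0$,
contradicting \eqref{e:gap}. If $r=-\rho$, then $\psi_\nu'(r_\nu)\le0$ for large $\nu$, so
$\lambda(v)\ge\mu$, contradicting $-\rho\in Z_\mu$. Thus $r=\rho$, and $\lambda(v)<\mu$ because
$\rho\in Z_\mu$.
\end{proof}

\noindent
{\bf Proof of (i).}
Apply Proposition~\ref{p:count} to $\G^j$ with a perturbation of $C^j$-norm at most $1/j$, and put
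$\Delta_j(\rho)=j\,\Delta(-j\rho)$. Then $\int_{\delta/2}^\delta\Delta_j\,d\rho\le C_1$, and for almost
every $\rho$ there are $\SB(M)$ critical points with $j\psi^j_\rho\le\Delta_j(\rho)$. By Fatou's lemma
we can choose $\rho\in U$ such that this holds for all $j$ and $\liminf\Delta_j(\rho)<\infty$.

The set $\Sol_\rho$ consists of fewer than $\SB(M)$ solutions, all non-degenerate. By
Lemma~\ref{l:end}, along a subsequence two of these critical points $(v_j,r_j)\ne(v_j',r_j')$ converge
to the same $(v,\rho)$. For large $j$, convexity gives $(\psi^j_\rho)'\ge\frac12(\mu-\lambda(v))>0$
between $r_j$ and $r_j'$. Also $(\psi^j_\rho)''\ge j(\psi^j_\rho)'$. With Lemma~\ref{l:unique} we get
$$
\tfrac j2\bigl(\mu-\lambda(v)\bigr)\,|r_j-r_j'|\le|\lambda_j-\lambda_j'|\le C|r_j-r_j'| .
$$
So $r_j=r_j'$ and then $v_j=v_j'$ for large $j$, a contradiction.

\medskip\noindent
{\bf Proof of (ii).}
Let $c_i^j(\rho)=c_i(\B^j_\rho)$. By Proposition~\ref{p:LS}(i) these functions are non-increasing.
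For $\vartheta=0$ the only critical value is $0$, so the same proposition, applied to the parameter
$\vartheta$, gives $|c_i^j|\le C_0$. By Helly's theorem we may assume, after passing to a subsequence,
that $c_i^j$ converges pointwise to a non-increasing function $c_i^\infty$. Choose $\rho\in U$ at which
all $c_i^\infty$ are differentiable. There is $\Lambda>0$ such that for all $i$ and all small $\eps>0$,
\begin{equation}\label{e:slope}
c_i^\infty(\rho-\eps)<c_i^\infty(\rho)+\Lambda\eps .
\end{equation}

\emph{Step 1: $c_i^\infty(\rho)=-\A_\rho(v)-\mu\rho$ for some $v\in\Sol_\rho$.}
Let $\eps$ be small. By \eqref{e:slope} and Proposition~\ref{p:LS}(i), for all large $j$ there are
$\rho'\in[\rho-\eps,\rho]$ and a critical point of $\B^j_{\rho'}$ with value $c_i^j(\rho')$ at which
$j\psi^j_{\rho'}<\Lambda$. This value lies between $c_i^j(\rho)$ and $c_i^j(\rho-\eps)$. Let $\eps\to0$,
and let $j\to\infty$ so fast that these values tend to $c_i^\infty(\rho)$. The penalty tends to $0$ at
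these points, and the other terms of the functional pass to the limit under $W^{1,1}$-convergence. So
Lemma~\ref{l:end} proves the claim.

\emph{Step 2: $c_i^\infty(\rho)<c_{i-1}^\infty(\rho)$ for $i\ge1$.}
Since $\Sol_\rho$ is finite, there is a function $f$ as in Proposition~\ref{p:LS}(ii) that equals $1$
near all points $v(0)$ with $v\in\Sol_\rho$. For each $j$ choose $\beta_j$, supported in $(0,1/j)$, such
that the inequality of that proposition holds for $\G^j$ with error $1/j$. Consider the path
$$
\eps\longmapsto\B^j_{\rho-\eps}+\Lambda\eps\int_0^1\beta_j\,f(v)\,dt ,
\quad\text{ with derivative }\quad
j\psi^j_{\rho-\eps}(r)+\Lambda\int_0^1\beta_j\,f(v)\,dt .
$$
We claim that there is $\eps_1>0$ such that, for $0\le\eps\le\eps_1$ and large $j$, this derivative is at
least $\Lambda$ at every critical point. Otherwise there are critical points with $\eps\to0$,
$j\to\infty$, $j\psi^j_{\rho-\eps}<\Lambda$ and $\int\beta_jf(v)\,dt<1$. By Lemma~\ref{l:end}, a
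subsequence of the loops converges uniformly to an element of $\Sol_\rho$. But then
$\int\beta_jf(v)\,dt=1$ eventually. This proves the claim.

Decrease $\eps_1$ so that $\Lambda\eps_1\le\eps_0$ and \eqref{e:slope} holds for $\eps_1$. The two parts
of Proposition~\ref{p:LS} give
$$
c_i^j(\rho)+\Lambda\eps_1
\le c_i\Bigl(\B^j_{\rho-\eps_1}+\Lambda\eps_1\int_0^1\beta_j\,f(v)\,dt\Bigr)
\le c_{i-1}^j(\rho-\eps_1)+\frac1j .
$$
Letting $j\to\infty$ and using \eqref{e:slope} for $i-1$ completes Step~2.

By the two steps, $\A_\rho$ has at least $\cl(M)+1$ critical values. This contradicts $\rho\in Z$, and
Theorem~\ref{t:ae} is proved. \qed

\end{document}
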